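\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\proofname}{\bf Proof}

\begin{document}

\title[The Fusion Rule of a Family of Spherical Categories]
{A Short Proof of the Fusion Rule of a Family of Spherical Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Ryba expressed the fusion rule of Liu's spherical category $\sC$ over
$\mathbb{C}(q)$ in terms of Littlewood-Richardson coefficients. We give a short
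proof of their theorem. Bending one string at a time bounds every fusion
coefficient from above, and a single dimension count shows that all the bounds
are attained. The characters and their generating function follow from the
fusion rule.
\end{abstract}

\maketitle

\section{Introduction}

The planar algebras of Jones \cite{Jon99} describe pivotal monoidal categories
by diagrams. While classifying singly generated planar algebras with a
Yang-Baxter relation, Liu \cite{LiuYB} found a new one over $\mathbb{C}(q)$. It
defines a semisimple spherical category $\sC$ with one simple object $X_\lambda$
for each Young diagram $\lambda$. Multiplication in the Grothendieck ring $\cG$
of $\sC$ takes the form
\[
X_\mu X_\nu=\sum_\lambda R_{\mu,\nu}^\lambda X_\lambda,
\qquad R_{\mu,\nu}^\lambda=\dim\hom(X_\mu\otimes X_\nu,X_\lambda).
\]

Our purpose is to give a short proof of the main theorem of Liu and Ryba
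\cite[Theorem 4.23]{LR}: for all Young diagrams $\mu,\nu,\lambda$,
\begin{equation}\label{Equ: main}
R_{\mu,\nu}^\lambda=\sum_{\alpha,\beta,\gamma}
c_{\alpha,\beta}^\mu\, c_{\beta',\gamma}^\nu\, c_{\alpha,\gamma}^\lambda .
\end{equation}
Here $c_{\cdot,\cdot}^{\cdot}$ denotes a Littlewood-Richardson coefficient and
$\beta'$ is the transpose of $\beta$. With $\beta$ in place of $\beta'$, this is
the rule of Newell \cite{New51} and Littlewood \cite{Lit58} for the orthogonal
and symplectic groups.

The proof in \cite{LR}, which is the only earlier one we know, has three stages.
Tensoring with a one-column diagram is computed first, by constructing bases of
hom spaces. Their linear independence rests on expanding idempotents in a diagram
basis and on a limit $q\to1$. The characters of the simple objects are then found
using plethysm and differential operators on symmetric functions. Finally,
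\eqref{Equ: main} is extracted from the generating function of the characters.
Our proof needs none of these stages.

The paper is organized as follows. In \S\ref{Sec: category}, we state what we
use from Liu's construction, and we identify the top-degree fusion coefficients
and the dual objects.

In \S\ref{Sec: fusion}, we prove \eqref{Equ: main} as Theorem \ref{Thm: fusion}.
Write $N_{\mu,\nu}^\lambda$ for its right-hand side and $d_\lambda$ for the
number of standard tableaux of shape $\lambda$. We show that
\[
R_{\mu,\nu}^\lambda\le N_{\mu,\nu}^\lambda
\qquad\text{and}\qquad
\sum_{|\mu|=m,\ |\nu|=n} d_\mu d_\nu
\bigl(N_{\mu,\nu}^\lambda-R_{\mu,\nu}^\lambda\bigr)=0 .
\]
The inequality comes from the triangle map of Liu and Ryba. They obtain it at the
end of their paper from the diagram basis, and they use \eqref{Equ: main} to see
that it is sharp \cite[Theorem 4.25]{LR}. Similar groupings of strings are used
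to restrict cell modules of diagram algebras, see \cite{BDO,WL}. We make two
changes. We prove the inequality by an induction that needs no diagram basis. We
then get sharpness from the second identity, which involves only the principal
graph and amounts to the classical product formula for Hermite polynomials.

In \S\ref{Sec: characters}, we run the last stage of \cite{LR} backwards and
recover their character formula
\[
\Phi(X_\lambda)=\sum_\mu(-1)^{|\mu|}s_{\lambda/2\mu},
\]
together with its generating function, in Theorem \ref{Thm: characters}. That
section is not needed for \eqref{Equ: main}.

As in \cite{LR}, the parameter $q$ is generic. At roots of unity, Liu's
construction leads to quantum subgroups of $SU(N)_{N\pm2}$, see \cite{LiuYB,EK}.
We do not treat their fusion rules.

\section{The Yang-Baxter relation planar algebra and its spherical category}
\label{Sec: category}

\begin{definition}[\cite{LiuYB}]\label{Def: C}
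The unshaded planar algebra $\sC_\bullet$ over $\mathbb{C}(q)$ has circle
parameter\footnote{This is the value in \cite{LiuYB}. The value $q+q^{-1}$
in \cite[Definition 2.1]{LR} is a misprint.}
$\delta=i(q+q^{-1})/(q-q^{-1})$ and one generator $R\in\sC_2$. Let
$e=\delta^{-1}{\cap}\,{\cup}\in\sC_2$ be the Jones idempotent. The relations are:
\begin{enumerate}
\item a one-click rotation multiplies $R$ by $\pm i$, according to its direction;
\item joining two adjacent boundary points of $R$ gives $0$;
\item $R^2=1-e$;
\item a Yang-Baxter relation in $\sC_3$, whose explicit form we will not use.
\end{enumerate}
\end{definition}

Let $\sC$ be the associated spherical category, completed under direct sums and
summands. A single string is a self-dual object $X$, with evaluation
$\cup\colon X^2\to X^0$ and coevaluation $\cap$. We write $1_n$ for the identity
of the tensor power $X^n$, so $1_n\in\sC_n=\hom(X^n,X^n)$. There is no non-zero
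morphism $X^m\to X^n$ when $m+n$ is odd.

For $n\ge2$, the image of $e\otimes1_{n-2}$ is isomorphic to $X^{n-2}$. So the
two-sided ideal $\sI_n\subseteq\sC_n$ that it generates is spanned by the
morphisms factoring through $X^{n-2}$. We set $\sI_0=\sI_1=0$. Put
\begin{equation}\label{Equ: sigma}
\sigma=\frac{q-q^{-1}}{2}\,1_2+\frac{q+q^{-1}}{2}\,(e+R),
\qquad \sigma_j=1_{j-1}\otimes\sigma\otimes1_{n-j-1}\in\sC_n .
\end{equation}
The following theorem is the only result about $\sC$ that we quote. It is what
defines the labels $X_\lambda$, and it is also the starting point of \cite{LR}.

\begin{theorem}[Liu {\cite[Theorem 6.5 and its proof]{LiuYB}}]\label{Thm: Liu}
Each $\sC_n$ is a direct sum of matrix algebras over $\mathbb{C}(q)$, so $\sC$ is
split semisimple. The elements $\sigma_1,\dots,\sigma_{n-1}$ are the standard
generators of a copy $H_n$ of the type $A$ Hecke algebra, with
$(\sigma_j-q)(\sigma_j+q^{-1})=0$. As vector spaces,
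\begin{equation}\label{Equ: H+I}
\sC_n=H_n\oplus\sI_n .
\end{equation}
\end{theorem}

We recall some standard facts about $H_n$, see \cite{Jon87,GP}. It is split
semisimple, with simple modules $V_\lambda$, $|\lambda|=n$, of dimension
$d_\lambda=d_{\lambda'}$. The generators act by $q$ on $V_{(n)}$ and by $-q^{-1}$
on $V_{(1^n)}$. The multiplicities for induction and restriction between
$H_a\otimes H_b$ and $H_{a+b}$ are the Littlewood-Richardson coefficients. Taking
dimensions, with $|\alpha|=a$, $|\beta|=b$ and $|\mu|=a+b$ throughout, we have
\begin{equation}\label{Equ: dimensions}
\sum_{\mu}c_{\alpha,\beta}^\mu d_\mu=\binom{a+b}{b}d_\alpha d_\beta,\qquad
\sum_{\alpha,\beta}c_{\alpha,\beta}^\mu d_\alpha d_\beta=d_\mu,\qquad
\sum_{\beta}d_\beta^2=b!\,.
\end{equation}
Also, $H_{k+1}$ is spanned by the elements
$(u\otimes1_1)\,\sigma_k\sigma_{k-1}\cdots\sigma_j$ with $u\in H_k$ and
$1\le j\le k+1$, the product being empty for $j=k+1$. For $k=a+c$, we separate
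the factors of index greater than $a$ from the rest and obtain
\begin{equation}\label{Equ: cosets}
H_{a+c+1}=\operatorname{span}\;
(H_{a+c}\otimes1_1)(1_a\otimes H_{c+1})(H_{a+1}\otimes1_c).
\end{equation}

The simple $\sC_n$-modules are the spaces $\hom(Z,X^n)$, where $Z$ is a simple
summand of $X^n$. Such a module is killed by $\sI_n$ exactly when $Z$ occurs in
no smaller power of $X$. By \eqref{Equ: H+I}, the simple objects of $\sC$ are
therefore labelled by Young diagrams as follows.

\begin{notation}
For $|\lambda|=n$, let $X_\lambda$ be the simple object such that
\begin{equation}\label{Equ: labels}
\hom(X_\lambda,X^n)\cong V_\lambda \text{ as $H_n$-modules},\qquad
\hom(X_\lambda,X^k)=0 \text{ for } k<n .
\end{equation}
We use the same symbol for its class in $\cG$. We write $\lambda\sim\mu$ when one
of the two diagrams is obtained from the other by adding a cell.
\end{notation}

The object $X_\lambda$ is the image of the idempotent called $\tilde y_\lambda$
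in \cite{LiuYB,LR}. The next two propositions are known from those papers, and we
include their proofs.

\begin{proposition}\label{Prop: top}
We have $R_{\mu,\nu}^\lambda=0$ if $|\lambda|>|\mu|+|\nu|$, and
$R_{\mu,\nu}^\lambda=c_{\mu,\nu}^\lambda$ if $|\lambda|=|\mu|+|\nu|$. Moreover,
\begin{equation}\label{Equ: graph}
X_\mu X=XX_\mu=\sum_{\lambda\sim\mu}X_\lambda .
\end{equation}
\end{proposition}

\begin{proof}
The first claim holds because $X_\mu\otimes X_\nu$ is a summand of
$X^{|\mu|+|\nu|}$. For $|\lambda|=m+n$, decomposing $X^m$ and $X^n$ into simple
objects then gives an isomorphism of $H_m\otimes H_n$-modules
\[
V_\lambda\cong\hom(X_\lambda,X^m\otimes X^n)\cong
\bigoplus_{|\mu|=m,\ |\nu|=n}V_\mu\otimes V_\nu\otimes
\hom(X_\lambda,X_\mu\otimes X_\nu),
\]
which proves the second claim. Since $X=X_{(1)}$ is self-dual,
$R_{\mu,(1)}^\lambda$ and $R_{(1),\mu}^\lambda$ are symmetric in $\lambda$ and
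$\mu$. By the first claim and parity, they vanish unless $|\lambda|=|\mu|\pm1$.
The second claim and the Pieri rule now give \eqref{Equ: graph}.
\end{proof}

\begin{proposition}\label{Prop: dual}
The dual of $X_\lambda$ is $X_{\lambda'}$.
\end{proposition}

\begin{proof}
We follow \cite[Proposition 3.2]{LR}. Write $X_{\lambda^*}$ for the dual. By
\eqref{Equ: labels} and \eqref{Equ: graph}, the bijection
$\lambda\mapsto\lambda^*$ preserves size and the relation $\sim$. By
\eqref{Equ: sigma}, the idempotents $(1_2-e\pm R)/2$ have images $X_{(2)}$ and
$X_{(1^2)}$. The $180^\circ$ rotation sends $R$ to $-R$, so it exchanges them.
Thus $\lambda^*=\lambda'$ for $|\lambda|\le2$.

A diagram with $n\ge3$ cells is determined by its subdiagrams with $n-1$ cells.
Indeed, if there are several, it is their union. If there is only one, it is a
rectangle, and two different rectangles of size $n\ge3$ cannot share $n-1$ cells.
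So $\lambda^*=\lambda'$ by induction on $|\lambda|$.
\end{proof}

\section{Fusion Rules for the Generic Case}\label{Sec: fusion}

In this section, we bound the fusion coefficients by a spanning set of morphisms,
and then we count.

\begin{notation}
For a morphism $\psi\colon Z\to X^{k+1}$, we bend the last output into an input:
\[
\psi^\flat=(1_k\otimes\cup)(\psi\otimes1_1)\colon Z\otimes X\to X^k .
\]
By duality, $\psi\mapsto\psi^\flat$ is a linear bijection. Directly from the
definition,
\begin{equation}\label{Equ: bend}
(\psi\xi)^\flat=\psi^\flat(\xi\otimes1_1),\qquad
\bigl((u\otimes1_1)\psi\bigr)^\flat=u\,\psi^\flat,\qquad
(1_a\otimes\psi)^\flat=1_a\otimes\psi^\flat .
\end{equation}
\end{notation}

\begin{definition}
Fix a Young diagram $\mu$. For integers $a,b,c\ge0$ with $a+b=|\mu|$, let
$M(a,b,c)=\hom(X_\mu\otimes X^{b+c},X^{a+c})$. A \textbf{triangle} in $M(a,b,c)$
is a morphism
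\[
h\,(1_a\otimes g)(f\otimes1_{b+c})\;=\;
\begin{tikzpicture}[baseline=0pt,scale=.8,vtx/.style={draw,inner sep=3pt}]
\node[vtx] (f) at (0,1) {$f$};
\node[vtx] (g) at (2,0) {$g$};
\node[vtx] (h) at (0,-1) {$h$};
\draw[thick] (0,1.8) node[above]{$X_\mu$} -- (f);
\draw[thick] (2,1.8) node[above]{$b+c$} -- (g);
\draw[thick] (f) -- node[left]{$a$} (h);
\draw[thick] (f) -- node[above]{$b$} (g);
\draw[thick] (g) -- node[below]{$c$} (h);
\draw[thick] (h) -- (0,-1.8) node[below]{$a+c$};
\end{tikzpicture}
\]
with arbitrary $f\colon X_\mu\to X^{a+b}$, $g\colon X^b\otimes X^{b+c}\to X^c$
and $h\in\sC_{a+c}$.
\end{definition}

\begin{lemma}\label{Lem: span}
The triangles span $M(a,b,c)$.
\end{lemma}

\begin{proof}
We use induction on $b+c$. Let $\phi\in M(a,b,c)$. If $b=0$, choose
$f\colon X_\mu\to X^a$ with a left inverse $p$. Then $\phi$ is the triangle with
$g=1_c$ and $h=\phi\,(p\otimes1_c)$.

If $b>0$, then $\phi=\psi^\flat$ for some $\psi\in M(a+1,b-1,c)$. By induction
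and linearity, we may assume that $\psi$ is a triangle
$h(1_{a+1}\otimes g)(f\otimes1_{b+c-1})$, where $h\in\sC_{a+c+1}$. By
\eqref{Equ: H+I} and \eqref{Equ: cosets}, it suffices to treat two cases.

\emph{Case 1: $h=(u\otimes1_1)(1_a\otimes v)(w\otimes1_c)$ with $u\in H_{a+c}$,
$v\in H_{c+1}$, $w\in H_{a+1}$.} We absorb $w$ into $f$ and $v$ into $g$, setting
$f_0=(w\otimes1_{b-1})f$ and $g_0=v(1_1\otimes g)$. Then
$\psi=(u\otimes1_1)(1_a\otimes g_0)(f_0\otimes1_{b+c-1})$. By \eqref{Equ: bend},
\[
\phi=u\,(1_a\otimes g_0^\flat)(f_0\otimes1_{b+c}),
\]
which is a triangle.

\emph{Case 2: $a+c\ge1$ and $h$ factors through $X^{a+c-1}$.} Then
$\psi=\chi\xi$ for some $\xi\colon X_\mu\otimes X^{b+c-1}\to X^{a+c-1}$ and
$\chi\colon X^{a+c-1}\to X^{a+c+1}$. By \eqref{Equ: bend},
\[
\phi=\chi^\flat(\xi\otimes1_1),\qquad \chi^\flat\in\sC_{a+c}.
\]
If $c=0$, then $\xi$ lies in a space isomorphic to $\hom(X_\mu,X^{a+b-2})=0$. If
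$c>0$, then $\xi\in M(a,b,c-1)$ is a sum of triangles by induction. Adding a
string on the right of such a triangle gives a triangle in $M(a,b,c)$, and it
remains one after composing with $\chi^\flat$.
\end{proof}

\begin{definition}
A triple $(m,n,l)$ is \textbf{admissible} if $m=a+b$, $n=b+c$ and $l=a+c$ for
some integers $a,b,c\ge0$, which are then unique. When $(|\mu|,|\nu|,|\lambda|)$
is admissible, the \textbf{triangle map} $\bigtriangledown$ is the linear map from
\[
\bigoplus_{|\alpha|=a,\ |\beta|=b,\ |\gamma|=c}
\hom(X_\mu,X_\alpha\otimes X_\beta)\otimes
\hom(X_\beta\otimes X_\nu,X_\gamma)\otimes
\hom(X_\alpha\otimes X_\gamma,X_\lambda)
\]
to $\hom(X_\mu\otimes X_\nu,X_\lambda)$ that sends $f\otimes g\otimes h$ to
$h(1_{X_\alpha}\otimes g)(f\otimes1_{X_\nu})$.
\end{definition}

Recall that $N_{\mu,\nu}^\lambda$ denotes the right-hand side of
\eqref{Equ: main}.

\begin{lemma}\label{Lem: bound}
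If $(|\mu|,|\nu|,|\lambda|)$ is admissible, then $\bigtriangledown$ is surjective
and its domain has dimension $N_{\mu,\nu}^\lambda$. In particular,
$R_{\mu,\nu}^\lambda\le N_{\mu,\nu}^\lambda$.
\end{lemma}

\begin{proof}
The objects $X_\nu$ and $X_\lambda$ are summands of $X^{b+c}$ and $X^{a+c}$. By
Lemma \ref{Lem: span}, the space $\hom(X_\mu\otimes X_\nu,X_\lambda)$ is spanned
by triangles cut down to these summands. Decompose the three sides $X^a$, $X^b$,
$X^c$ of such a triangle into simple objects. It becomes a sum of composites
\[
X_\mu\otimes X_\nu\xrightarrow{f\otimes1}X_\alpha\otimes X_\beta\otimes X_\nu
\xrightarrow{1\otimes g}X_\alpha\otimes X_\gamma\xrightarrow{\ h\ }X_\lambda
\]
with $|\alpha|\le a$, $|\beta|\le b$ and $|\gamma|\le c$. By Proposition
\ref{Prop: top}, $f\ne0$ forces $|\alpha|=a$ and $|\beta|=b$, while $h\ne0$
forces $|\gamma|=c$. So $\bigtriangledown$ is surjective.

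Proposition \ref{Prop: dual} gives
$\hom(X_\beta\otimes X_\nu,X_\gamma)\cong\hom(X_\nu,X_{\beta'}\otimes X_\gamma)$.
By Proposition \ref{Prop: top}, the three factors in the domain therefore have
dimensions $c_{\alpha,\beta}^\mu$, $c_{\beta',\gamma}^\nu$ and
$c_{\alpha,\gamma}^\lambda$.
\end{proof}

\begin{lemma}\label{Lem: count}
For any Young diagram $\lambda$ and any $m,n\ge0$,
\[
\sum_{|\mu|=m,\ |\nu|=n}d_\mu d_\nu R_{\mu,\nu}^\lambda
=\sum_{|\mu|=m,\ |\nu|=n}d_\mu d_\nu N_{\mu,\nu}^\lambda .
\]
The common value is $\frac{m!\,n!}{a!\,b!\,c!}\,d_\lambda$ if $(m,n,|\lambda|)$
is admissible, and $0$ otherwise.
\end{lemma}

\begin{proof}
Put $S_n=\sum_{|\mu|=n}d_\mu X_\mu\in\cG$ and $S_{-1}=0$. By \eqref{Equ: graph}
and the case $b=1$ of \eqref{Equ: dimensions},
\[
S_0=1,\qquad XS_n=S_{n+1}+nS_{n-1}.
\]
Thus $S_n$ is the $n$-th Hermite polynomial in $X$, as is familiar from counting
walks on Young's lattice \cite{Sta88}. The series $S(t)=\sum_nS_nt^n/n!$
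satisfies $S'(t)=(X-t)S(t)$, so $S(t)=\exp(tX-t^2/2)$. Hence
\[
S(t)S(u)=\exp(tu)\,S(t+u)=\sum_{a,b,c\ge0}
\frac{t^{a+b}\,u^{b+c}}{a!\,b!\,c!}\,S_{a+c}.
\]
The coefficient of $t^mu^nX_\lambda$ gives the stated value for the left-hand sum.

If $(m,n,|\lambda|)$ is not admissible, every term of the right-hand sum is zero.
Otherwise, we sum over $\mu$ and $\nu$ first. By \eqref{Equ: dimensions}, the
result is
\[
\binom mb\binom nb\sum_{|\beta|=b}d_\beta d_{\beta'}
\sum_{|\alpha|=a,\ |\gamma|=c}c_{\alpha,\gamma}^\lambda d_\alpha d_\gamma
=\binom mb\binom nb\, b!\,d_\lambda
=\frac{m!\,n!}{a!\,b!\,c!}\,d_\lambda . \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorems 4.23 and 4.25]{LR}}]\label{Thm: fusion}
For all Young diagrams $\mu,\nu,\lambda$,
\[
R_{\mu,\nu}^\lambda=\sum_{\alpha,\beta,\gamma}
c_{\alpha,\beta}^\mu\, c_{\beta',\gamma}^\nu\, c_{\alpha,\gamma}^\lambda .
\]
When $(|\mu|,|\nu|,|\lambda|)$ is admissible, the triangle map is an isomorphism.
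\end{theorem}

\begin{proof}
The weights $d_\mu d_\nu$ in Lemma \ref{Lem: count} are positive, and all terms
are non-negative. In the non-admissible case both sums vanish, so every term
does. In the admissible case, each term on the left is at most the corresponding
term on the right, by Lemma \ref{Lem: bound}. The sums agree, so the terms agree.
Then $\bigtriangledown$ is a surjection between spaces of equal dimension.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.11]{LR}}]
The multiplicity of $X_\lambda$ in $X_\mu X_{(1^r)}$ is the number of ways to
reach $\lambda$ from $\mu$ by removing a horizontal strip and then adding a
vertical strip, the two strips having $r$ cells in total.
\end{corollary}

\begin{proof}
The coefficient $c_{\beta',\gamma}^{(1^r)}$ is $1$ if $\beta=(b)$ and
$\gamma=(1^{r-b})$ for some $b$, and is $0$ otherwise. Apply the Pieri rules to
the other two factors in Theorem \ref{Thm: fusion}.
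\end{proof}

\section{Characters and Generating Functions for the Generic Case}
\label{Sec: characters}

\subsection{Symmetric Functions}
Let $\Lambda$ be the ring of symmetric functions, with its basis of Schur
functions $s_\lambda$. We use the following facts from
\cite[Chapter I, \S\S3--5]{Macdonald}. The map
$\omega\colon s_\lambda\mapsto s_{\lambda'}$ is a ring automorphism, so
$c_{\mu',\nu'}^{\lambda'}=c_{\mu,\nu}^\lambda$. We have
$s_{\lambda/\mu}=\sum_\nu c_{\mu,\nu}^\lambda s_\nu$, and
$s_\lambda(x,z)=\sum_{\mu,\nu}c_{\mu,\nu}^\lambda s_\mu(x)s_\nu(z)$ for two sets
of variables $x$ and $z$. With $2\mu=(2\mu_1,2\mu_2,\dots)$, the identities of
Cauchy and Littlewood are
\begin{align}
\sum_\nu s_\nu(x)s_\nu(y)&=\prod_{j,k}\frac1{1-x_jy_k},&
\sum_\nu s_{\nu'}(x)s_\nu(y)&=\prod_{j,k}(1+x_jy_k),\label{Equ: Cauchy}\\
\sum_\mu(-1)^{|\mu|}s_{2\mu}(x)&=\prod_{j\le k}\frac1{1+x_jx_k},&
\sum_\mu(-1)^{|\mu|}s_{(2\mu)'}(x)&=\prod_{j<k}\frac1{1+x_jx_k}.
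\label{Equ: Littlewood}
\end{align}
The last two are \cite[I.5, Example 5]{Macdonald} with each variable multiplied
by $\sqrt{-1}$.

\subsection{Characters and Generating Functions}
Let $Y_\lambda\in\cG$ be the class of the image of a minimal idempotent of
$H_{|\lambda|}$ belonging to $V_\lambda$. The induction rule for Hecke algebras
gives $Y_\mu Y_\nu=\sum_\lambda c_{\mu,\nu}^\lambda Y_\lambda$. By
\eqref{Equ: labels},
\begin{equation}\label{Equ: triangular}
Y_\lambda\in X_\lambda+\sum_{|\mu|<|\lambda|}\mathbb{Z}\,X_\mu ,
\end{equation}
so the $Y_\lambda$ form a basis of $\cG$.

\begin{definition}[\cite{LR}]
Let $\Phi\colon\cG\to\Lambda$ be the ring isomorphism sending $Y_\lambda$ to
$s_\lambda$. The \textbf{character} of $X_\lambda$ is $\Phi(X_\lambda)$.
\end{definition}

\begin{lemma}[\cite{LiuYB}]\label{Lem: column}
For every $r\ge0$, we have $Y_{(1^r)}=X_{(1^r)}$.
\end{lemma}

\begin{proof}
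This is clear for $r\le1$, and we use induction. The class $Y_{(1^r)}$ is
represented by the antisymmetrizer $\pi_r\in H_r$, which absorbs
$\pi_{r-1}\otimes1_1$ on both sides. So its image is a summand of
$X_{(1^{r-1})}\otimes X$. By \eqref{Equ: graph} and \eqref{Equ: triangular}, we
only need to exclude $X_{(1^{r-2})}$ from this image.

The space $\hom(X_{(1^{r-1})}\otimes X,X_{(1^{r-2})})$ is one-dimensional. It is
spanned by $\pi_{r-1}^\flat$, since \eqref{Equ: bend} gives
$\pi_{r-2}\,\pi_{r-1}^\flat(\pi_{r-1}\otimes1_1)=\pi_{r-1}^\flat\ne0$. Now
\[
\pi_{r-1}^\flat\,\pi_r=(1_{r-2}\otimes\cup)\,\pi_r=0,
\]
because ${\cup}\,\sigma=q\,{\cup}$ by \eqref{Equ: sigma}, whereas
$\sigma_{r-1}\pi_r=-q^{-1}\pi_r$.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.20 and 4.22]{LR}}]\label{Thm: characters}
The characters have the generating function
\[
\sum_\lambda s_\lambda(x)\,\Phi(X_\lambda)(y)
=\prod_{j\le k}\frac1{1+x_jx_k}\prod_{j,k}\frac1{1-x_jy_k},
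\]
and $\Phi(X_\lambda)=\sum_\mu(-1)^{|\mu|}s_{\lambda/2\mu}$ for every Young
diagram $\lambda$.
\end{theorem}

\begin{proof}
Put $F(x)=\sum_\lambda s_{\lambda'}(x)\,\Phi(X_\lambda)(y)$. By Theorem
\ref{Thm: fusion} and \eqref{Equ: Cauchy},
\[
F(x)F(z)=\sum_\beta s_{\beta'}(x)s_\beta(z)
\sum_{\lambda,\alpha,\gamma}c_{\alpha,\gamma}^\lambda\,
s_{\alpha'}(x)s_{\gamma'}(z)\,\Phi(X_\lambda)(y)
=F(x,z)\prod_{j,k}(1+x_jz_k).
\]
For a single variable $t$, Lemma \ref{Lem: column} gives
$F(t)=\sum_rt^rs_{(1^r)}(y)=\prod_k(1+ty_k)$. Adding one variable at a time, we
obtain
\[
F(x)=\prod_{j<k}\frac1{1+x_jx_k}\prod_{j,k}(1+x_jy_k)
\]
for any finite set of variables $x$, and hence for an infinite set. We expand
both products by \eqref{Equ: Cauchy} and \eqref{Equ: Littlewood}, and apply
$\omega$ in the variables $x$:
\[
\sum_\lambda s_\lambda(x)\,\Phi(X_\lambda)(y)
=\sum_\mu(-1)^{|\mu|}s_{2\mu}(x)\sum_\nu s_\nu(x)s_\nu(y).
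\]
By \eqref{Equ: Cauchy} and \eqref{Equ: Littlewood} again, this is the stated
generating function. The coefficient of $s_\lambda(x)$ is the stated character.
\end{proof}

\end{document}
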